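\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\mE}{\mathbb E}
\newcommand{\mH}{\mathbb H}
\newcommand{\mN}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\mR}{\mathbb R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Smooth solutions of non-linear SPDEs: a short proof]
{A Short Proof of the Existence of Smooth Solutions to Non-linear
Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

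\begin{abstract}
We give a short proof of X.~Zhang's existence, uniqueness and regularity
theorem for semilinear stochastic evolution equations in Hilbert scales, with
its original hypotheses and conclusion. One Lyapunov function controls all the
Sobolev norms at once. One comparison inequality then gives the convergence of
the approximations, the equation for their limit, and uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A model for the equations treated here is the stochastic
Burgers--Ginzburg--Landau equation
\begin{equation}\label{BGL}
\dif u=\big[\partial_x^2u+\partial_x(u^2)+u-u^3\big]\dif t
+\sum_k\sigma_k(t,x,u)\dif W^k(t),\qquad x\in\mR .
\end{equation}
One expects smooth data to produce a solution that is smooth in $x$. However,
the drift grows faster than linearly, and Sobolev embeddings on the line are
not compact. Zhang \cite{Zh} noticed that the energy inequalities for
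\eqref{BGL} form a hierarchy: the growth of the $m$-th Sobolev norm is bounded
by some power of the $(m-1)$-th. His main theorem \cite[Theorem 2.2]{Zh} turns
such a hierarchy into a unique global solution with moments of all orders. From
it he obtained smooth solutions of \eqref{BGL}, and of the stochastic 2D and
tamed 3D Navier--Stokes equations in the whole space.

The proof in \cite{Zh} follows the energy method (cf. \cite{MB}): regularize,
bound a high norm, and prove convergence in a low norm. The regularized
equations are first solved locally in time. The bounds are proved by induction
on $m$, and at each level in two passes, first at fixed times by Gronwall's
inequality and then uniformly in time by the Burkholder--Davis--Gundy (BDG)
inequality. Convergence needs the same two passes up to a stopping time, and
another stopping time is used to identify the limit. Several general
frameworks have appeared since then, among them those of Liu and R\"ockner
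\cite{LR}, Agresti and Veraar \cite{AV}, Goodair, Crisan and Lang \cite{GCL},
and Tang and Wang \cite{TW}. Their hypotheses are different, and we use none of
their results. We know of no earlier proof of Zhang's theorem that is simpler
than his own.

Our aim is to prove the theorem without the induction, the BDG estimates and
the stopping time arguments. We keep the outline of the energy method and make
three changes.
\begin{enumerate}[(1)]
\item A single parameter $\eps$ cuts off both high frequencies and large
amplitudes. The truncated equation is globally Lipschitz, so explosion never
has to be discussed, and $\eps=0$ is the original equation.
\item The hierarchy is summed into one function
$$
V(u)=\sum_m(1+\|u\|_m^2)^{r_m}.
$$
If the exponents are chosen from the top down, the error term at level $m$ is
the summand at level $m-1$. Thus the drift of $V$ is at most $CV$. The maximal
inequality for supermartingales gives a tail bound, and this is enough for all
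moments because the top exponent is arbitrary.
\item Two truncations are compared by an inequality that remains true at
$\eps=0$. It yields the Cauchy property in probability, the passage to the
limit, and uniqueness.
\end{enumerate}

The tools are classical, and only their arrangement is claimed as new. The use
of Lyapunov functions together with supermartingales is Khasminskii's method
\cite{Kh}; for uniform moment bounds obtained at the price of a loss in the
exponent, see \cite{Sc,HHM}. Proving that approximations converge in
probability by means of an exponential weight follows Krylov \cite{Kr}.
Lemma \ref{max} below is an elementary case of the stochastic Gronwall
inequalities of Scheutzow \cite{Sc} and Geiss \cite[Section 5]{Ge}. Spectral
truncation is Friedrichs' method, which was used for stochastic equations on
unbounded domains in \cite{BD,Ho}, and amplitude cut-offs are also standard
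(cf. \cite{GCL,TW}). The inequality of Lemma \ref{coef} is close in form to the
asymptotic quasi-monotonicity condition of \cite{TW}.

Section 2 recalls the setting and the theorem, and lists the textbook facts
that we use. Section 3 contains the whole proof.

\textsc{Convention}: Constants $C$ may depend on the initial value, on the
constants in the hypotheses and on their subscripts. They never depend on
$t$, $\omega$ or the truncation parameters.

\section{Settings and Main Result}

Let $\cL$ be a non-positive self-adjoint operator in a real separable Hilbert
space $\mH$. (Equivalently, as in \cite{Zh}, $\cL$ is a symmetric non-positive
generator of an analytic semigroup.) Put $\Lambda:=(I-\cL)^{1/2}$ and
$\|u\|_m:=\|\Lambda^mu\|_{\mH}$. The space $\mH^m$ is the domain of $\Lambda^m$
if $m\geq0$, and the completion of $\mH$ under $\|\cdot\|_m$ if $m<0$. Its
inner product $\la\cdot,\cdot\ra_m$ satisfies
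\begin{equation}\label{diss}
\la u,\cL u\ra_m=\|u\|_m^2-\|u\|_{m+1}^2,\qquad u\in\mH^{m+2}.
\end{equation}
The space $\mH^\infty:=\bigcap_m\mH^m$ is dense in every $\mH^m$. For
$u\in\mH^\infty$ and $f\in\mH^0$, we read $\la u,f\ra_m$ as
$\la\Lambda^{2m}u,f\ra_0$. For a sequence $b=(b_k)$ we write
$\|b\|_m^2:=\sum_k\|b_k\|_m^2$.

Let $W^1,W^2,\dots$ be independent $(\cF_t)$-Brownian motions on a probability
space $(\Omega,\cF,\mP)$ with a complete filtration $(\cF_t)_{t\geq0}$. The
equation to be solved is
\begin{equation}\label{eq}
\dif u(t)=[\cL u(t)+F(t,u(t))]\dif t+\sum_kB_k(t,u(t))\dif W^k(t),
\qquad u(0)=u_0 .
\end{equation}
Here, for some integer $N\geq1$, the maps
$$
F:\mR_+\times\Omega\times\mH^N\to\mH^{-1},\qquad
B:\mR_+\times\Omega\times\mH^0\to\mH^0\otimes l^2
$$
are jointly measurable, and $\cF_t$-measurable in $\omega$ for fixed $t$ and
$u\in\mH^N$. Moreover, $F$ sends $\mH^{N+1}$ into $\mH^0$, and $B_k$ sends
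$\mH^{m+1}$ into $\mH^m$ for $m\in\mN$. We usually omit $(t,\omega)$. The
following hypotheses from \cite{Zh} are required to hold uniformly in these
variables.

\medskip
\noindent$(\mathbf{H1}_N)$ There are $q_1,q_2\geq1$ and
$\lambda_0,\dots,\lambda_4>0$ such that for $u,v\in\mH^N$
\begin{align}
\|F(u)-F(v)\|_{-1}&\leq\lambda_0(\|u\|_N^{q_1}+\|v\|_N^{q_1}+1)\|u-v\|_0,
\label{LipF}\\
\|B(u)-B(v)\|_0^2&\leq\lambda_1\|u-v\|_0^2,\label{LipB}
\end{align}
and for $u\in\mH^{N+1}$
\begin{align}
\la u,F(u)\ra_0&\leq\tfrac12\|u\|_1^2+\lambda_2(\|u\|_0^2+1),\label{F0}\\
\|F(u)\|_0&\leq\lambda_3(\|u\|_{N+1}+\|u\|_N^{q_2}+1),\label{grF}\\
\|B(u)\|_0^2&\leq\lambda_4(\|u\|_0^2+1).\label{B0}
\end{align}

\noindent$(\mathbf{H2}_{\cN})$ For each $m=1,\dots,\cN$ and $\delta\in(0,1)$
there are $\alpha_m,\beta_m\geq1$ and $\lambda_{1m},\lambda_{2m}>0$, all of
which may depend on $\delta$, such that for $u\in\mH^\infty$
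\begin{align}
\la u,F(u)\ra_m&\leq\tfrac12\|u\|_{m+1}^2
+\lambda_{1m}(\|u\|_{m-1}^{\alpha_m}+1),\label{Fm}\\
\|B(u)\|_m^2&\leq\delta\|u\|_{m+1}^2
+\lambda_{2m}(\|u\|_{m-1}^{\beta_m}+1).\label{Bm}
\end{align}

We shall prove the following result, which is \cite[Theorem 2.2]{Zh}.

\begin{theorem}[Zhang]\label{main}
Let $\cN\geq N\geq1$ be integers, assume $(\mathbf{H1}_N)$ and
$(\mathbf{H2}_{\cN})$, and let $u_0\in\mH^{\cN}$. Up to indistinguishability,
there is exactly one $\mH^{\cN}$-valued process $u$ with the following
properties.
\begin{enumerate}[\rm(i)]
\item As an $\mH^0$-valued process, $u$ is adapted and continuous. For all
$T>0$ and $p\geq2$,
$$
\mE\Big(\sup_{t\in[0,T]}\|u(t)\|_{\cN}^p\Big)
+\mE\int_0^T\|u(t)\|_{\cN+1}^2\dif t<\infty .
$$
\item Almost surely, for all $t\geq0$, we have in $\mH^0$
$$
u(t)=u_0+\int_0^t[\cL u(s)+F(s,u(s))]\dif s
+\sum_k\int_0^tB_k(s,u(s))\dif W^k(s).
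$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{well}\rm
Suppose that $u$ satisfies (i). Borel subsets of one space of the scale are
Borel in the larger ones, and $F$, $B$ are continuous on $\mH^N$. Hence $F(u)$
and $B(u)$ are measurable and adapted. By \eqref{grF}, \eqref{B0} and
$\cN+1\geq2$, the norms $\|\cL u\|_0$, $\|F(u)\|_0$ and $\|B(u)\|_0$ belong to
$L^2([0,T]\times\Omega)$. So the right side of (ii) is an ordinary continuous
It\^o process in $\mH^0$.
\end{remark}

Besides the spectral theorem and It\^o's formula for It\^o processes in a
single Hilbert space, we use three textbook facts
(cf. \cite[Chapters 4 and 7]{DZ} and \cite[Chapters II and IV]{RY}).
\begin{enumerate}[(a)]
\item Suppose that the coefficients of a stochastic differential equation in a
separable Hilbert space are measurable and adapted, and that they are globally
Lipschitz and bounded at the origin, uniformly in $(t,\omega)$. Then Picard
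iteration gives a unique continuous adapted solution on $\mR_+$ from each
initial point.
\item If $\int_0^t\|\Phi^n(s)\|_0^2\dif s\to0$ in probability, then
$\sum_k\int_0^t\Phi^n_k(s)\dif W^k(s)\to0$ in probability in $\mH^0$.
\item A non-negative continuous local martingale $Z$ with deterministic $Z(0)$
is a supermartingale. In particular, $\mE Z(t)\leq Z(0)$, and
$\mP(\sup_tZ(t)>R)\leq Z(0)/R$ for $R>0$.
\end{enumerate}
As usual, a measurable adapted integrand is identified with a predictable
process equal to it $\dif t\times\mP$-a.e. (cf. \cite[Chapter 3]{CW}).

\section{Proof of Main Theorem}

If $\dif X=b\,\dif t+\dif M$ with $M$ a continuous local martingale, we call
$b$ the \emph{drift} of the real It\^o process $X$. The next lemma will be
applied twice.

\begin{lemma}\label{max}
Let $X\geq0$ be an It\^o process with deterministic $X(0)$ and with drift at
most $\rho X-D$, where $\rho,D\geq0$ are measurable, adapted and a.s. locally
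integrable in time. Then for all $T,K,R>0$
$$
\mP\Big(\sup_{t\in[0,T]}X(t)>R\Big)\leq\frac{e^KX(0)}{R}
+\mP\Big(\int_0^T\rho\,\dif t>K\Big).
$$
If $\rho$ is a constant, then also $\mE\int_0^TD\,\dif t\leq e^{\rho T}X(0)$.
\end{lemma}

\begin{proof}
Put $\gamma(t):=\exp(-\int_0^t\rho\,\dif s)$. By the product rule,
$$
0\leq\gamma(t)X(t)+\int_0^t\gamma D\,\dif s
\leq X(0)+\int_0^t\gamma\,\dif M=:Z(t).
$$
Apply (c) to $Z$, and note that $\gamma\geq e^{-K}$ on $[0,T]$ whenever
$\int_0^T\rho\,\dif t\leq K$.
\end{proof}

\subsection{Truncated Stochastic Differential Equations}

For $\eps\in[0,1]$, let $P_\eps:=1_{[0,1]}(\eps\Lambda)$. This is an orthogonal
projection in every $\mH^m$, it commutes with $\cL$, and $P_0=I$. For $\eps>0$
and $j\geq0$, the spectral theorem gives
\begin{equation}\label{spec}
\|P_\eps u\|_{m+j}\leq\eps^{-j}\|u\|_m,\qquad
\|u-P_\eps u\|_m\leq\eps\|u\|_{m+1}.
\end{equation}
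Define
$$
F^\eps(u):=(1-\eps\|u\|_0)^+P_\eps F(u),\qquad B_k^\eps(u):=P_\eps B_k(u).
$$
The truncated equation, which is \eqref{eq} when $\eps=0$, reads
\begin{equation}\label{tr}
\dif u^\eps=[\cL u^\eps+F^\eps(u^\eps)]\dif t
+\sum_kB^\eps_k(u^\eps)\dif W^k,\qquad u^\eps(0)=P_\eps u_0 .
\end{equation}

Let $\eps>0$. On the Hilbert space $P_\eps\mH\subset\mH^\infty$, all the norms
$\|\cdot\|_m$ are equivalent and $\cL$ is bounded. By \eqref{LipF},
\eqref{grF} and \eqref{spec}, $P_\eps F$ is bounded and Lipschitz on the ball
$\|u\|_0\leq1/\eps$ of this space. The factor $(1-\eps\|u\|_0)^+$ is bounded,
Lipschitz and zero outside that ball, so $F^\eps$ is globally Lipschitz on
$P_\eps\mH$. In view of \eqref{LipB} and \eqref{B0}, fact (a) applies, and
\eqref{tr} has a unique global solution $u^\eps$ in $P_\eps\mH$.

\begin{theorem}\label{bound}
For all $p\geq1$ and $T>0$,
$$
\sup_{\eps\in(0,1]}\bigg[\mE\Big(\sup_{t\in[0,T]}\|u^\eps(t)\|_{\cN}^p\Big)
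+\mE\int_0^T\|u^\eps(t)\|_{\cN+1}^2\dif t\bigg]<\infty .
$$
\end{theorem}

\begin{proof}
Write $u=u^\eps$, $Y_m:=1+\|u\|_m^2$ for $0\leq m\leq\cN$, and $Y_{-1}:=1$.
For $r\geq1$, It\^o's formula in $P_\eps\mH$ shows that the drift of $Y_m^r$
equals
\begin{align*}
&rY_m^{r-1}\big[2\la u,\cL u+F^\eps(u)\ra_m+\|B^\eps(u)\|_m^2\big]
+2r(r-1)Y_m^{r-2}\sum_k\la u,B_k^\eps(u)\ra_m^2\\
&\qquad\leq rY_m^{r-1}\big[2\la u,\cL u+F^\eps(u)\ra_m+2r\|B(u)\|_m^2\big].
\end{align*}
Since $P_\eps u=u$, we have
$\la u,F^\eps(u)\ra_m=(1-\eps\|u\|_0)^+\la u,F(u)\ra_m$. The right sides of
\eqref{F0} and \eqref{Fm} are non-negative, so they also bound this quantity.
Use them together with \eqref{diss}, \eqref{B0}, and \eqref{Bm} for
$\delta=1/(4r)$. The last bracket is then at most
$$
-\tfrac12\|u\|_{m+1}^2+C_r\big(Y_m+Y_{m-1}^{a_m(r)}\big),
$$
where $a_0(r):=1$ and, for $m\geq1$, $a_m(r):=\alpha_m\vee\beta_m$ with this
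$\delta$. Now $rY_m^{r-1}\geq1$, and $x^{r-1}y\leq x^r+y^r$ for $x,y>0$. Hence
\begin{equation}\label{level}
\text{drift of }Y_m^r\ \leq\ -\tfrac12\|u\|_{m+1}^2
+C_r\big(Y_m^r+Y_{m-1}^{ra_m(r)}\big).
\end{equation}

Define the exponents from the top down, and add the levels:
$$
r_{\cN}:=p,\qquad r_{m-1}:=r_ma_m(r_m),\qquad
V:=\sum_{m=0}^{\cN}Y_m^{r_m}.
$$
By \eqref{level}, the drift of $V$ is at most $C_pV-\frac12\|u\|_{\cN+1}^2$.
Also $V(0)\leq C_p$, because $\|P_\eps u_0\|_m\leq\|u_0\|_{\cN}$, and
$V\geq\|u\|_{\cN}^{2p}$. Lemma \ref{max}, with $\rho=C_p$ and $K=C_pT$, gives
$\mE\int_0^T\|u\|_{\cN+1}^2\dif t\leq C_{p,T}$ and
$$
\mP\Big(\sup_{t\in[0,T]}\|u(t)\|_{\cN}^p>R\Big)
\leq\mP\Big(\sup_{t\in[0,T]}V(t)>R^2\Big)\leq\frac{C_{p,T}}{R^2}.
$$
Integration over $R\geq1$ finishes the proof.
\end{proof}

\subsection{Comparison and Convergence of $u^\eps$}

With $\beta_1$ taken from \eqref{Bm} for $\delta=1/2$, put
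$$
G(u):=1+\|u\|_N^q+\|u\|_{N+1}^2,\qquad q:=\max\{2q_1+4,\,2q_2,\,\beta_1\}.
$$
Since $N\leq\cN$, Theorem \ref{bound} gives
\begin{equation}\label{EG}
\sup_{\eps\in(0,1]}\mE\int_0^TG(u^\eps)\dif t<\infty .
\end{equation}
Likewise, $\mE\int_0^TG(u)\dif t<\infty$ for every process $u$ satisfying (i)
of Theorem \ref{main}.

\begin{lemma}\label{coef}
For $0\leq\eps'\leq\eps\leq1$ and $u,v\in\mH^{N+1}$,
\begin{align*}
&\|F^\eps(u)-F^{\eps'}(v)\|_{-1}^2+\|B^\eps(u)-B^{\eps'}(v)\|_0^2\\
&\qquad\leq C\big(G(u)+G(v)\big)\big(\|u-v\|_0^2+\eps^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Both sides are continuous in $u,v\in\mH^{N+1}$, so we may take
$u,v\in\mH^\infty$. By \eqref{spec},
\begin{align*}
\|F^\eps(u)-F(u)\|_{-1}&\leq\eps\|F(u)\|_0+\eps\|u\|_0\|F(u)\|_{-1},\\
\|B^\eps(u)-B(u)\|_0&\leq\eps\|B(u)\|_1 .
\end{align*}
Each of the three terms on the right is at most $C\eps\,G(u)^{1/2}$. For the
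first use \eqref{grF}, for the second use \eqref{LipF} and
$\|F(0)\|_{-1}\leq\lambda_3$, and for the third use \eqref{Bm} with $m=1$. The
same bounds hold for $(\eps',v)$. It remains to compare $F(u)$ with $F(v)$ and
$B(u)$ with $B(v)$, which is done by \eqref{LipF} and \eqref{LipB}.
\end{proof}

By a solution of \eqref{tr} with $\eps=0$ we mean any process satisfying (i)
and (ii) of Theorem \ref{main}.

\begin{lemma}\label{comp}
Let $u$ and $v$ solve \eqref{tr} with parameters $\eps$ and $\eps'$, where
$0\leq\eps'\leq\eps\leq1$. Then for all $T,K,R>0$
$$
\mP\Big(\sup_{t\in[0,T]}\|u(t)-v(t)\|_0^2>R\Big)
\leq\frac{Ce^K\eps^2}{R}+\frac CK\,\mE\int_0^T\big(G(u)+G(v)\big)\dif t .
$$
\end{lemma}

\begin{proof}
Put $w:=u-v$ and $X:=\|w\|_0^2+\eps^2$. By \eqref{spec} and $u_0\in\mH^1$, we
have $X(0)\leq C\eps^2$. By It\^o's formula in $\mH^0$ and \eqref{diss}, the
drift of $X$ is
$$
2\|w\|_0^2-2\|w\|_1^2+2\la w,F^\eps(u)-F^{\eps'}(v)\ra_0
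+\|B^\eps(u)-B^{\eps'}(v)\|_0^2 .
$$
Since $2\la w,f\ra_0\leq\|w\|_1^2+\|f\|_{-1}^2$, Lemma \ref{coef} bounds this
by $\rho X$ with $\rho:=C(G(u)+G(v))$. Now apply Lemma \ref{max} with $D=0$,
and then Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For uniqueness, take $\eps=\eps'=0$ in Lemma \ref{comp} and let $K\to\infty$.

For existence, take $0<\eps'\leq\eps$ in the same lemma, use \eqref{EG}, and
let first $\eps\downarrow0$ and then $K\to\infty$. This shows that $(u^\eps)$ is
Cauchy in probability in $C([0,T];\mH^0)$ for every $T$. So it converges in
this sense to a continuous adapted process $u$, and the convergence is almost
sure along a sequence $\eps_j\downarrow0$. For $m\geq0$, the function
$$
x\mapsto\sup_{\eta\in(0,1]}\|P_\eta x\|_m
$$
is lower semicontinuous on $\mH^0$. It equals $\|x\|_m$ on $\mH^m$ and
$+\infty$ elsewhere. Therefore Theorem \ref{bound} and Fatou's lemma give (i).
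In particular, after a change on a null set, $u$ takes values in $\mH^{\cN}$.

By Lemma \ref{coef} with $\eps'=0$,
\begin{align*}
&\int_0^T\Big(\|F^\eps(u^\eps)-F(u)\|_{-1}^2
+\|B^\eps(u^\eps)-B(u)\|_0^2\Big)\dif t\\
&\qquad\leq C\Big(\sup_{t\in[0,T]}\|u^\eps(t)-u(t)\|_0^2+\eps^2\Big)
\int_0^T\big(G(u^\eps)+G(u)\big)\dif t .
\end{align*}
The right side tends to $0$ in probability, since its first factor does and the
integral is bounded in $L^1(\Omega)$. Moreover,
$\|\cL(u^\eps-u)\|_{-2}\leq\|u^\eps-u\|_0$ and $P_\eps u_0\to u_0$. Using (b)
for the stochastic integral, we can thus pass to the limit in every term of the
integral form of \eqref{tr}, in probability in $\mH^{-2}$. This gives the
identity in (ii) a.s. for each $t$. Both of its sides are continuous
$\mH^0$-valued processes by Remark \ref{well}, so (ii) follows.
\end{proof}

\begin{remark}\rm
The truncation error is of order $\eps$ in probability. Indeed, apply
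Lemma \ref{comp} with $\eps'=0$, $R=A^2\eps^2$ and $K=\log A$. For all $A\geq2$
and $\eps\in(0,1]$ we get
$$
\mP\Big(\sup_{t\in[0,T]}\|u^\eps(t)-u(t)\|_0>A\eps\Big)\leq\frac{C_T}{\log A}.
$$
\end{remark}

\end{document}
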